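\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}{Hypothesis}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\e{\epsilon}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\cL{\mathcal L}
\def\cA{\mathcal A}
\def\cM{\mathcal M}
\def\cF{\mathcal F}
\def\one{\mathbf 1}
\def\tw{\widetilde w}
\def\kk{\mathsf k}
\def\cc{\mathsf c}
\def\am{\mathfrak a}
\DeclareMathOperator{\Tr}{Tr}

\title[Quasi-linear equations in Hilbert spaces]{Quasi-linear equations in Hilbert spaces beyond trace-class perturbations: sharp well-posedness and finite time blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider uniformly parabolic quasi-linear equations on a Hilbert space, with a small parameter in front of the second order term. Cerrai, Guatteri and Tessitore solved them when the diffusion operator is a small trace-class perturbation of a constant one and the datum is H\"older continuous with exponent larger than $1/2$. We remove the trace-class structure and find the optimal H\"older exponent, endpoint included. We then show that smallness cannot be removed as well: in contrast with finite dimensions, smooth data may blow up in finite time. For the associated SPDE we prove a large deviation principle, with H\"older data and no smallness condition.
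\end{abstract}

\maketitle

\section{Introduction}

Let $A$ generate a $C_0$-semigroup on a separable Hilbert space $H$, let $b:H\to H$ be Lipschitz continuous, and let $Z^x$ be the mild solution of
\[Z'(s)=AZ(s)+b(Z(s)),\qquad Z(0)=x.\]
A nonlinear random perturbation of this equation is obtained by adding a noise whose intensity depends on the current prediction of a terminal observable $g$:
\begin{equation}\label{fb}
\begin{cases}
dX(s)=[AX(s)+b(X(s))]\,ds+\sqrt\e\,\sigma(X(s),Y(s))\,dW_s,\qquad X(0)=x,\\
Y(s)=\E\big(g(X(t))\,|\,\cF_s\big),\qquad 0\le s\le t.
\end{cases}
\end{equation}
Here $W$ is a cylindrical Wiener process on $H$. Formally $Y(s)=u(t-s,X(s))$, where
\begin{equation}\label{ql}
\partial_tu=\frac\e2\Tr\big[\sigma\sigma^\star(x,u)D^2u\big]+\langle Ax+b(x),Du\rangle,\qquad u(0)=g.
\end{equation}

Freidlin and Koralov \cite{FK} studied these perturbations in $\R^d$. There, if the noise is non-degenerate, \eqref{ql} and \eqref{fb} are globally solvable for data of any size \cite{LSU,MPY,Del}. The infinite dimensional theory was started by Cerrai, Guatteri and Tessitore \cite{CGT}. They obtained a global classical solution under three restrictions:
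\begin{enumerate}
\item[(I)] the diffusion operator has the form $Q+\delta f(x,r)$, with $f$ of trace class;
\item[(II)] $\delta$ is small, depending on $g$;
\item[(III)] $g$ is bounded and $\eta$-H\"older continuous, with $\eta>1/2$.
\end{enumerate}
For Lipschitz $g$ they also proved a large deviation principle. In \cite{CGT2} the same authors solve \eqref{fb} directly, without using \eqref{ql}, for reaction-diffusion equations. That paper allows degenerate noise and non-Lipschitz reaction terms, which are not considered here. It requires $g$ to be Lipschitz and $\e$ to be small in terms of the time horizon.

Condition (I) excludes even the model $\sigma(x,r)=\mathfrak s(r)I$, so it is natural to ask which restrictions are needed. Our answer is expressed through the exponent $\gamma$ in the bound
\[\|e^{tA}(\sigma(x,r)-\sigma(x,r'))\|_{\cL_2}\le\delta\,t^{-\gamma}|r-r'|.\]
Under (I) one has $\gamma=0$. For the heat equation with multiplicative space-time white noise one has $\gamma=1/4$.

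We first show that (I) can be dropped and (III) replaced by
\[\eta>0,\qquad \eta\ge2\gamma.\]
The solution is global if $\delta$ is small. For any $\delta$ it exists, as $\e\downarrow0$, up to times of order $\log(1/\e)$. The dependence of $\sigma$ on $x$ need not be small. If $\sigma\sigma^\star$ is Lipschitz in the operator norm, the solution is classical (Theorems \ref{t1} and \ref{t2}). In the setting of \cite{CGT} this covers all $\eta>0$, and gives the weighted estimates of that paper with constants independent of $\e$, for $t\le1$.

Next, one would like to drop (II), as in finite dimensions. We prove that this is impossible. For the one dimensional heat equation and every $\gamma\in(0,1/4]$ there are uniformly elliptic Lipschitz coefficients and a smooth datum for which \eqref{ql} has no global solution. The condition $\eta\ge2\gamma$ cannot be weakened either (Theorem \ref{t3}).

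The mechanism is the following. On functions of the energy of a large block of Fourier modes, \eqref{ql} acts like a Burgers equation with small viscosity, and so it supports thin fronts. We steer such a front through infinitely many blocks in finite time. The expansion of the front is in the spirit of Goodman and Xin \cite{GX}, and the idea of designing coefficients that drive a cascade is familiar from Tao \cite{Tao}. For a related linear phenomenon, the failure of Harnack's inequality in infinite dimensions, see \cite{BG}.

Finally, we prove the large deviation principle for all $\delta$ and all the above H\"older data (Theorem \ref{t4}).

\section{Notations and preliminaries}

\subsection{Spaces and norms}
The norm of $H$ is $|\cdot|$, and $|\xi|_2=(\E|\xi|^2)^{1/2}$ for a random variable $\xi$. We write $\cL_q$ for the Schatten classes on $H$. Thus $\cL_1$, $\cL_2$ and $\cL_\infty=\cL$ are the trace-class, Hilbert--Schmidt and bounded operators. The sup-norm is $\|\cdot\|_0$, and $[\,\cdot\,]_\eta$ is the H\"older seminorm of order $\eta\in(0,1]$. The space $C^\eta_b(H)$ is normed by $\|g\|_\eta=\|g\|_0+[g]_\eta$. For $\eta=1$ it is here the space of bounded Lipschitz functions.

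\subsection{Some known results}\label{known}
We use the following facts.

\smallskip
\noindent(a) \emph{Singular Gronwall lemma} \cite[Section 7.1]{Hen}. Let $\beta<1/2$. If $\psi\ge0$ is bounded and $\psi(s)\le c_0+c\,\theta^{2\beta-1}\int_0^s(s-r)^{-2\beta}\psi(r)dr$ on $[0,\theta]$, then $\psi\le c'c_0$. By scaling, $c'$ depends only on $c$ and $\beta$.

\smallskip
\noindent(b) \emph{Stochastic evolution equations} \cite[Chapters 7--9]{DPZ}, \cite{PZ}. Let $\|e^{tA}\|_{\cL_2}\le Kt^{-\beta}$ for $t\le1$, with $\beta<1/2$. Stochastic convolutions of bounded $\cL$-valued integrands are continuous, and their supremum is bounded in $L^2(\Omega)$ in terms of the bound on the integrand. The map $\psi\mapsto\int_0^\cdot e^{(\cdot-r)A}\psi(r)dr$ is compact from $L^2(0,t;H)$ to $C([0,t];H)$. Equations with Lipschitz coefficients have unique mild solutions, which are Markov. If the coefficients have bounded derivatives of all orders, the transition operators preserve $C_b^\infty(H)$. If moreover the diffusion coefficient $\Sigma$ has a bounded inverse, the Bismut--Elworthy--Li formula holds:
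\[D_y\E\phi(X(t))=\frac1t\,\E\Big[\phi(X(t))\int_0^t\langle\Sigma^{-1}D_yX(s),dW_s\rangle\Big],\]
where $D_y$ is the derivative in the initial condition along $y$.

\smallskip
\noindent(c) \emph{Finite dimensions} \cite[Chapter V, Section 8]{LSU}. Consider, in finitely many variables,
\[\partial_tw=\sum_k\big(a_k(t,w)\partial_k^2w-k^2x_k\partial_kw\big)+c_1(t,x)w+c_2(t,x).\]
If $a_k,c_1,c_2,w(0)\in C_b^\infty$ and $\inf a_k>0$, there is a smooth solution on every finite time interval, bounded together with its space derivatives. (The change of variables $x_k\mapsto e^{-k^2t}x_k$ removes the drift.)

\section{Assumptions and main results}

\subsection{Assumptions}
We fix $K\ge1$, $\delta>0$ and $0\le\gamma\le\beta<1/2$.

\begin{Hypothesis}\label{H1}
For $t\in(0,1]$ we have $\|e^{tA}\|_{\cL}\le K$ and $\|e^{tA}\|_{\cL_2}\le Kt^{-\beta}$. Moreover $[b]_1\le K$.
\end{Hypothesis}

\begin{Hypothesis}\label{H2}
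The map $\sigma:H\times\R\to\cL$ is strongly continuous, $K^{-1}I\le\sigma\sigma^\star\le KI$, and for $t\in(0,1]$
\[\|e^{tA}(\sigma(x,r)-\sigma(x',r'))\|_{\cL_2}\le Kt^{-\beta}|x-x'|+\delta\,t^{-\gamma}|r-r'|.\]
\end{Hypothesis}

The last assumption is needed only for classical solutions.

\begin{Hypothesis}\label{H3}
The map $\sigma\sigma^\star:H\times\R\to\cL$ is Lipschitz continuous.
\end{Hypothesis}

\begin{Remark}\label{rem}
1. The equation of \cite{CGT} is included, with $\gamma=0$. That paper assumes $\|Q_t^{-1/2}e^{tA}\|_\cL\le ct^{-1/2}$ for small $t$, where $Q_t=\int_0^te^{sA}Qe^{sA^\star}ds$. Thus $|e^{tA^\star}x|^2\le c^2t^{-1}\langle Q_tx,x\rangle$, and letting $t\to0$ gives $Q\ge c^{-2}I$. Truncate $r$ outside $[-\|g\|_0,\|g\|_0]$. Then $Q+\delta f$ is uniformly positive for small $\delta$, and Hypothesis 3 of \cite{CGT} gives $\beta=1/4$. On uniformly positive operators the square root is Lipschitz in the norms of $\cL$ and $\cL_2$. Hence $(Q+\delta f)^{1/2}$ satisfies Hypotheses \ref{H2} and \ref{H3}, with $c\delta$ in place of $\delta$.

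2. Let $A$ be the Dirichlet Laplacian on $L^2(0,\pi)$, so that $\beta=1/4$. Let $\mathfrak s$ be Lipschitz and lie between two positive constants. Multiplication by $\mathfrak s(x(\xi),r)$ satisfies Hypothesis \ref{H2} with $\gamma=1/4$. If $\mathfrak s$ is defined on $H\times\R$, then $\mathfrak s(x,r)I$ satisfies both Hypotheses \ref{H2} and \ref{H3}. By H\"older's inequality, a Lipschitz dependence on $r$ in $\cL_q$, $q\ge2$, gives
\begin{equation}\label{gq}\gamma=\frac14-\frac1{2q}.\end{equation}
\end{Remark}

\subsection{Main results}
Let $v:[0,T]\times H\to\R$ be bounded and continuous, with $\sup_{t_0\le t\le T}[v(t)]_1<\infty$ for each $t_0>0$. For $t\le T$ the equation
\begin{equation}\label{spde}
dX=[AX+b(X)]\,ds+\sqrt\e\,\sigma(X,v(t-s,X))\,dW_s,\qquad X(0)=x,
\end{equation}
has a unique mild solution $X^{t,x}$ on $[0,t)$. It extends continuously to $s=t$, because $\sigma$ is bounded. We put $\Gamma v(t,x)=\E g(X^{t,x}(t))$.

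\begin{Definition}
A \emph{probabilistic solution} of \eqref{ql} is a function $u$ of this class with $\Gamma u=u$. A \emph{classical solution} is a bounded continuous function $u$ on $[0,T]\times H$, with $u(0)=g$, such that
\begin{enumerate}
\item[1.] on each $[t_0,T]\times H$, $t_0>0$, the derivatives $Du$ and $D^2u$ are bounded and continuous, with values in $H$ and $\cL_1$;
\item[2.] the equation holds for $t>0$ and $x\in D(A)$.
\end{enumerate}
\end{Definition}

\begin{Theorem}\label{t1}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $\eta\in(0,1]$, $\eta\ge2\gamma$. There are $\kappa,c>0$, depending only on $K,\beta,\eta$, with the following property. Let $g\in C^\eta_b(H)$, $\e\in(0,1]$, $T>0$, and assume one of the conditions
\begin{align}
\delta\big(\|g\|_0+\e^{\eta/2}[g]_\eta\big)&\le\kappa,\label{s1}\\
\delta\,\e^{\eta/2}[g]_\eta\,(T\wedge1)^{\eta/2-\gamma}e^{cT}&\le\kappa.\label{s2}
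\end{align}
Then \eqref{ql} has a unique probabilistic solution $u_\e$ on $[0,T]$. For $t\le T$ and $x\in H$, system \eqref{fb} has a unique solution, and $Y(s)=u_\e(t-s,X(s))$. Moreover $\|u_\e(t)\|_0\le\|g\|_0$ and
\begin{equation}\label{est}
[u_\e(t)]_\eta+(\e t)^{\frac{1-\eta}2}[u_\e(t)]_1\le c\,[g]_\eta\quad(t\le1),\qquad \sqrt\e\,[u_\e(t)]_1\le c\,\|g\|_0\quad(t\ge1).
\end{equation}
\end{Theorem}

\begin{Theorem}\label{t2}
If Hypothesis \ref{H3} also holds, $u_\e$ is the unique classical solution, and $[D^2u_\e(t)]_\vartheta<\infty$ for all $t>0$ and $\vartheta\in(0,1)$. If in addition $\eta\ge2\beta$ then, with $\ell=\sqrt{\e(t\wedge1)}$ and $C$ independent of $\e$ and $T$,
\begin{equation}\label{est2}
\ell\,\|Du_\e(t)\|_0+\ell^2\|D^2u_\e(t)\|_0+\ell^{2+\vartheta}[D^2u_\e(t)]_\vartheta\le\begin{cases}C\ell^\eta,&t\le1,\\ C,&t\ge1.\end{cases}
\end{equation}
Here $D^2u_\e$ is measured in the operator norm.
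\end{Theorem}

The next theorem shows that, for every $\gamma\in(0,1/4]$, neither the smallness assumption nor the condition $\eta\ge2\gamma$ can be omitted.

\begin{Theorem}\label{t3}
Let $A$ be the Dirichlet Laplacian on $H=L^2(0,\pi)$, let $q\in(2,\infty]$ and $\e>0$, and define $\gamma$ by \eqref{gq}. For every $\delta>0$, each of the following statements holds for a suitable bounded $b$ and a suitable $\sigma$, which satisfy Hypotheses \ref{H1}--\ref{H3}, with $K$ independent of $\delta$, and
\[\|\sigma(x,r)-\sigma(x,r')\|_{\cL_q}\le\delta|r-r'|.\]
\begin{enumerate}
\item[1.] Let $T>0$ be given. There is $g\in C_b^\infty(H)$, depending on finitely many coordinates and with $\|g\|_0\le3$, for which \eqref{ql} has no probabilistic or classical solution on $[0,T]$. More precisely, there are $t_n\uparrow T_*\in(0,T)$ and $x_n^\pm\in H$, with $|x_n^+-x_n^-|\to0$, such that any solutions of \eqref{fb} with data $(t_n,x_n^\pm)$ satisfy $Y^+(0)-Y^-(0)\ge1$.
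\item[2.] Let $0<\eta<2\gamma$ be given. There is $g\in C_b^\eta(H)$, with norm bounded independently of $\delta$, such that for no $T>0$ and $\eta'\in(0,1]$ does \eqref{ql} have a probabilistic or classical solution with $\sup_{t\le T}[u(t)]_{\eta'}<\infty$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The points $x_n^\pm$ tend to infinity in the direction of the first eigenfunction. What we prove is therefore a loss of uniform continuity on $H$, and not a discontinuity at a given point. Theorem \ref{t3} makes no claim about $\gamma=0$.
\end{Remark}

For fixed $t$ and any $\delta$, condition \eqref{s2} holds with $T=t$ when $\e$ is small. Let $X_\e^{t,x}$ be the forward component of the solution of \eqref{fb}. For $\varphi\in L^2(0,t;H)$ consider, in the mild sense,
\begin{equation}\label{sk}
X'(s)=AX(s)+b(X(s))+\sigma\big(X(s),g(Z^{X(s)}(t-s))\big)\varphi(s),\qquad X(0)=x.
\end{equation}
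Uniqueness for \eqref{sk} is neither claimed nor needed.

\begin{Theorem}\label{t4}
Assume Hypotheses \ref{H1} and \ref{H2}, and let $g\in C_b^\eta(H)$ with $\eta\in(0,1]$, $\eta\ge2\gamma$. As $\e\downarrow0$, the laws of $X^{t,x}_\e$ satisfy a large deviation principle in $C([0,t];H)$, with the good action functional
\[I_{t,x}(X)=\frac12\inf\Big\{\int_0^t|\varphi(s)|^2ds\,:\,(X,\varphi)\text{ satisfies \eqref{sk}}\Big\}.\]
\end{Theorem}

\section{Estimates for the stochastic PDE}

In this section and the next, $\e\le1$. Let $X,X'$ solve the first equation in \eqref{fb} with arbitrary bounded predictable processes $Y,Y'$. It\^o's isometry and Gronwall's lemma give, for $s\le1$,
\begin{align}
\sup_{r\le s}|X(r)-X'(r)|_2&\le c\Big(|X(0)-X'(0)|_2+\delta\sqrt\e\,s^{\frac12-\gamma}\sup_{r<s}|Y(r)-Y'(r)|_2\Big),\label{B1}\\
|X(s)-Z^{X(0)}(s)|_2&\le c\sqrt\e\,s^{\frac12-\beta}.\label{B2}
\end{align}
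We also need a scale invariant form of the gradient estimate of \cite{PZ}. We prove it by coupling and change of measure, a method described in \cite{Wang}.

\begin{Lemma}\label{coup}
Let $\theta\le1$. Let $\Sigma(s,x)$ satisfy $K^{-1}I\le\Sigma\Sigma^\star\le KI$ and
\[\sqrt\e\,\|e^{rA}(\Sigma(s,x)-\Sigma(s,y))\|_{\cL_2}\le K'\theta^{\beta-\frac12}r^{-\beta}|x-y|,\qquad r,s\le\theta.\]
Let $X^x$ solve $dX=[AX+b(X)]ds+\sqrt\e\,\Sigma(s,X)dW_s$, $X(0)=x$, and put $P\phi(x)=\E\phi(X^x(\theta))$. Then, for bounded continuous $\phi$ and $c=c(K,K',\beta)$,
\[[P\phi]_1\le c\,[\phi]_1,\qquad[P\phi]_1\le c\,(\e\theta)^{-1/2}\|\phi\|_0.\]
\end{Lemma}

\begin{proof}
The first bound follows from Gronwall's lemma. For the second, put $s_k=\theta(1-2^{-k})$ and $\theta_k=s_{k+1}-s_k$. Let $X'$ start from $y$ and solve the same equation with the additional drift
\[\theta_k^{-1}e^{(s-s_k)A}\Delta_k\quad\text{on }[s_k,s_{k+1}),\quad k<n,\qquad\Delta_k=X^x(s_k)-X'(s_k).\]
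On this interval $|X^x-X'|_2\le c|\Delta_k|_2$. At time $s_{k+1}$ the added drift cancels $e^{\theta_kA}\Delta_k$ in the mild equation for the difference, and only the two convolutions remain. Hence
\[|\Delta_{k+1}|_2\le c\,2^{-k(1/2-\beta)}|\Delta_k|_2,\]
and $|\Delta_k|_2$ decays faster than any geometric sequence. In particular $|X^x(\theta)-X'(\theta)|_2\le c|\Delta_n|_2\to0$ as $n\to\infty$.

The added drift can be written as $\sqrt\e\,\Sigma(s,X')\psi(s)$, with
\[\E\int_0^\theta|\psi|^2ds\le\frac c\e\sum_k\frac{|\Delta_k|_2^2}{\theta_k}\le\frac{c\,|x-y|^2}{\e\theta}.\]
By Girsanov's theorem this bounds the relative entropy of the law of $X'$ with respect to that of $X^y$. We apply Pinsker's inequality and let $n\to\infty$.
\end{proof}

\section{Local and global existence for the quasi-linear problem}

\begin{Proposition}\label{loc}
There is $\kappa_0>0$ such that, if $T\le1$ and $\delta\e^{\eta/2}[g]_\eta T^{\eta/2-\gamma}\le\kappa_0$, the conclusions of Theorem \ref{t1} hold on $[0,T]$. Uniqueness for \eqref{fb} also holds for square integrable random initial conditions.
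\end{Proposition}

\begin{proof}
Put $\ell_t=\sqrt{\e t}$, $\mu=\eta(1/2-\beta)$ and $M=c_0[g]_\eta$, with $c_0$ to be chosen. Let $\mathcal V_0$ be the set of continuous functions $v$ on $[0,T]\times H$ with
\[|v|\le\|g\|_0,\qquad[v(t)]_\eta\le M,\qquad[v(t)]_1\le M\ell_t^{\eta-1}.\]
Let $\mathcal V\subset\mathcal V_0$ be defined by the further condition $|v(t,x)-g(Z^x(t))|\le Mt^\mu$. It is complete for the metric $\sup_tt^{-\mu}\|v(t)-v'(t)\|_0$. Since $\eta\ge2\gamma$, the number $\varkappa=\delta M\e^{\eta/2}T^{\eta/2-\gamma}$ satisfies
\begin{equation}\label{kap}
\delta\sqrt\e\,t^{\frac12-\gamma}M\le\varkappa\,\ell_t^{1-\eta},\qquad t\le T.
\end{equation}
We assume that $\varkappa$ is small. The constants $c$ below then do not depend on $c_0$, and $\kappa_0$ is chosen after $c_0$.

\smallskip
\emph{Step 1. Large distances.} Let $v\in\mathcal V_0$, $\ell=|x-y|\vee\ell_t$ and $\mathsf D=\sup_s|X^{t,x}(s)-X^{t,y}(s)|_2$. By \eqref{B1} and \eqref{kap},
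\[\mathsf D\le c(\ell+\varkappa\ell^{1-\eta}\mathsf D^\eta)\le c\ell+c\varkappa(\ell+\mathsf D).\]
So $\mathsf D\le c\ell$, and
\begin{equation}\label{far}
|\Gamma v(t,x)-\Gamma v(t,y)|\le c\,[g]_\eta\,(|x-y|\vee\ell_t)^\eta.
\end{equation}

\emph{Step 2. Small distances.} By \eqref{far}, $\phi=\Gamma v(t/2)$ satisfies $|\phi(x)-\phi(y)|\le L(\ell_t+|x-y|)$ with $L=c[g]_\eta\ell_t^{\eta-1}$. Thus $\phi_1(x)=\inf_y(\phi(y)+L|x-y|)$ satisfies $[\phi_1]_1\le L$ and $\|\phi-\phi_1\|_0\le L\ell_t$. The function $\phi$ is continuous: by \eqref{B2} it is the uniform limit, as $s\downarrow0$, of the continuous functions $x\mapsto\E g(Z^{X^{t/2,x}(t/2-s)}(s))$.

By \eqref{kap}, Lemma \ref{coup} applies to \eqref{spde} on $[0,t/2]$, with $K'$ depending only on $K$. The Markov property gives $\Gamma v(t)=P\phi=P\phi_1+P(\phi-\phi_1)$. Therefore
\begin{equation}\label{near}
[\Gamma v(t)]_1\le c\,[g]_\eta\ell_t^{\eta-1},\qquad[\Gamma v(t)]_1\le c\,\|g\|_0\ell_t^{-1}.
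\end{equation}
Together with \eqref{far}, this gives $[\Gamma v(t)]_\eta\le c[g]_\eta$. Continuity in time follows from $\Gamma v(t+s,x)=\E\,\Gamma v(t,X^{t+s,x}(s))$ and \eqref{B2}. Using \eqref{B2} once more, we can fix $c_0$ so that $\Gamma\mathcal V_0\subset\mathcal V$. In particular $\Gamma0\in\mathcal V$.

\smallskip
\emph{Step 3. A comparison estimate.} Let $v\in\mathcal V_0$, and let $X$ solve the first equation in \eqref{fb} on $[0,t]$, for some bounded predictable $Y$. For $\tau\le t$ put
\[\mathsf e(\tau)=\sup_{t-\tau\le r<t}|Y(r)-v(t-r,X(r))|_2.\]
Let $X'$ solve \eqref{spde} on $[t-\tau,t-\tau/2]$, starting from $X(t-\tau)$, and let $\mathsf D$ be the supremum of $|X-X'|_2$ on this interval. By \eqref{B1} and \eqref{kap},
\[M\ell_\tau^{\eta-1}\mathsf D\le c\varkappa\big(\mathsf e(\tau)+2M\ell_\tau^{\eta-1}\mathsf D\big),\]
and the last term can be absorbed. Since $\Gamma v(t-r,X'(r))$ is a martingale and $\Gamma v\in\mathcal V_0$,
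\[\big|\E\big(\Gamma v(\tau/2,X(t-\tau/2))\,|\,\cF_{t-\tau}\big)-\Gamma v(\tau,X(t-\tau))\big|_2\le c\varkappa\,\mathsf e(\tau).\]
Summing over $\tau,\tau/2,\dots$, we get
\begin{equation}\label{cmp}
\big|\E\big(g(X(t))\,|\,\cF_{t-\tau}\big)-\Gamma v(\tau,X(t-\tau))\big|_2\le c\varkappa\sum_{j\ge0}\mathsf e(2^{-j}\tau)\le c\varkappa\,\tau^\mu\sup_{s\le\tau}s^{-\mu}\mathsf e(s).
\end{equation}

\emph{Conclusion.} Taking $Y(r)=v'(t-r,X(r))$ and $\tau=t$ in \eqref{cmp}, we see that $\Gamma$ is a contraction on $\mathcal V$. Its fixed point $u$ satisfies \eqref{est}, and by the Markov property it provides a solution of \eqref{fb}.

Let $(X,Y)$ be any solution of \eqref{fb}, and take $v=u$. By \eqref{B2}, both $Y(r)$ and $u(t-r,X(r))$ are within $O((t-r)^\mu)$ of $g(Z^{X(r)}(t-r))$ in $L^2(\Omega)$. So $\sup_ss^{-\mu}\mathsf e(s)$ is finite, and by \eqref{cmp} it vanishes. This proves uniqueness for \eqref{fb}, hence also for probabilistic solutions.
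\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We iterate the local result, as is done in finite dimensions in \cite{Del}. Each application on a unit interval gives, by \eqref{near} and interpolation,
\[\sup_{0\le s\le1}[u(n+s)]_\eta\le c_0[u(n)]_\eta,\qquad\e^{\eta/2}[u(n+1)]_\eta\le c\,\|g\|_0.\]
Under \eqref{s2} the first bound allows us to restart at any time until $T$ is reached. Under \eqref{s1} the two bounds together do so for every $T$. The pieces form a solution by the Markov property. Uniqueness for \eqref{fb} follows successively on $[t-1,t]$, $[t-2,t-1]$, and so on. The last estimate in \eqref{est} is \eqref{near} for the datum $u(t-1)$.
\end{proof}

\section{Further properties of the solutions}

We first consider linear equations. Let $a:[0,\theta]\times H\to\cL$ be continuous and symmetric, with $K^{-1}I\le a\le KI$ and $[a(t)]_1\le L$. In the next two lemmas $X^{t,x}$ solves \eqref{spde} with $\sigma$ replaced by $a(t-s,X)^{1/2}$. We put $P_{t,s}\phi(x)=\E\phi(X^{t,x}(t-s))$ and consider
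\begin{equation}\label{lin}
\partial_tv=\frac\e2\Tr[aD^2v]+\langle Ax+b,Dv\rangle,\qquad x\in D(A).
\end{equation}

\begin{Lemma}\label{ito}
Let $v$ have the regularity required of a classical solution.
\begin{enumerate}
\item[1.] If $v(t)=P_{t,0}\phi$, then $v$ solves \eqref{lin}.
\item[2.] If $v$ solves \eqref{lin} and $X$ is a mild solution of $dX=(AX+B)ds+\sqrt\e\,\Sigma\,dW_s$, with $B$ square integrable and $\Sigma$ bounded, then
\[v(t-s,X(s))-\int_0^s\Big(\frac\e2\Tr[(\Sigma\Sigma^\star-a)D^2v]+\langle B-b,Dv\rangle\Big)(t-r,X(r))\,dr\]
is a martingale for $s<t$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. As in \cite{DJR}, apply It\^o's formula to $r\mapsto v(t,e^{(s-r)A}X(r))$, where $X=X^{t+s,x}$. This gives
\[v(t+s,x)=v(t,e^{sA}x)+\E\int_0^s\Big(\langle e^{(s-r)A}b,Dv\rangle+\frac\e2\Tr\big[a\,e^{(s-r)A^\star}D^2v\,e^{(s-r)A}\big]\Big)dr,\]
with $a,b$ evaluated at $(t+s-r,X(r))$ and $Dv,D^2v$ at $(t,e^{(s-r)A}X(r))$. For $B\in\cL_1$ we have $e^{sA^\star}Be^{sA}\to B$ in $\cL_1$ as $s\to0$. So \eqref{lin} holds for the right derivative, which is continuous in $t$.

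2. Let $J_m=m(m-A)^{-1}$, which belongs to $\cL_2$. Then $J_m^2X$ is an It\^o process in $D(A)$. Apply It\^o's formula to $v(t-s,J_m^2X(s))$. The terms containing $A$ cancel by \eqref{lin}, and the others converge as $m\to\infty$ by dominated convergence.
\end{proof}

In particular, every classical solution of \eqref{ql} is a probabilistic solution.

\begin{Lemma}\label{sch}
There is $c_1>0$ such that the following holds if $\theta\le1$ and $\sqrt\e L\theta^{1/2-\beta}\le c_1$. For bounded Lipschitz $\phi$, the function $v(t)=P_{t,0}\phi$ is a classical solution of \eqref{lin}, and for $\vartheta\in(0,1)$
\[t^\beta\sup_x\|D^2v(t,x)\|_{\cL_1}+\|D^2v(t)\|_0+(\e t)^{\vartheta/2}[D^2v(t)]_\vartheta\le c_\vartheta(\e t)^{-1/2}[\phi]_1.\]
\end{Lemma}

\begin{proof}
Let $\Pi_n$ be the projection on the first $n$ vectors of an orthonormal basis. Suppose first that $a,b,\phi$ have bounded space derivatives of all orders, and that $a-I=\Pi_n(a-I)\Pi_n$.

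\smallskip
\emph{Step 1. A formula for the gradient.} Define $G:[0,\theta]\times H\to H$ by
\[\langle G,y\rangle=\frac\e2\Tr[D_ya\,D^2v]+\langle D_yb,Dv\rangle.\]
It is bounded, because $D_ya$ has rank at most $n$. We claim that
\begin{equation}\label{grad}
Dv(t)=e^{tA^\star}P_{t,0}D\phi+\int_0^te^{(t-s)A^\star}P_{t,s}G(s)\,ds.
\end{equation}
Replace $W$ by $\Pi_mW$, with $m\ge n$. Then $v$ solves the corresponding Kolmogorov equation and part 2 of Lemma \ref{ito} is valid, all traces being finite sums (see \cite[Theorem 9.25]{DPZ} and its proof). Apply it to $X^{t,x+y}(r)-e^{rA}y$. This process starts from $x$, and its coefficients are shifted by $e^{rA}y$. Taking expectations and differentiating at $y=0$ gives \eqref{grad}. As $m\to\infty$, the functions $v$ converge pointwise and stay bounded in $C_b^3(H)$. So their directional derivatives up to order two converge, and \eqref{grad} persists.

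\smallskip
\emph{Step 2. Estimates.} By Gronwall's lemma $|D_yX^{t,x}(s)|_2\le c|y|$. Hence $\|Dv(t)\|_0\le c[\phi]_1$, and the Bismut--Elworthy--Li formula gives $|DP_{t,s}\psi|^2\le c(\e(t-s))^{-1}P_{t,s}\psi^2$. Summing over components, we get for $H$-valued $\psi$
\begin{equation}\label{bel}
\|DP_{t,s}\psi(x)\|_{\cL_2}\le c\,(\e(t-s))^{-1/2}\|\psi\|_0.
\end{equation}
Differentiate \eqref{grad} and recall that a product of two Hilbert--Schmidt operators is of trace class. Then $\mathsf m(t)=\sup_x\|D^2v(t,x)\|_{\cL_1}$ is $O(t^{-1/2-\beta})$, and
\[\sqrt\e\,\mathsf m(t)\le c\,t^{-\frac12-\beta}[\phi]_1+c\int_0^t(t-s)^{-\frac12-\beta}\big(\e L\,\mathsf m(s)+[\phi]_1\big)ds.\]
For small $c_1$ the term with $\mathsf m(s)$ is absorbed, which proves the $\cL_1$ bound. Consequently
\[\|G(s)\|_0\le c\,[\phi]_1\,t^{\beta-1/2}s^{-1/2-\beta},\qquad s\le t.\]
Inserting this in \eqref{grad} and using \eqref{bel} gives the bound for $\|D^2v(t)\|_0$.

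Combining this last bound on one half of $[s,t]$ with \eqref{bel} on the other, we get $\|D^2P_{t,s}\psi\|_0\le c(\e(t-s))^{-1}\|\psi\|_0$ for scalar $\psi$. By interpolation,
\[[DP_{t,s}\psi]_\vartheta\le c\,(\e(t-s))^{-(1+\vartheta)/2}\|\psi\|_0.\]
Applied to the components of \eqref{grad}, this gives the H\"older bound.

Finally, $\|(I-\Pi_m)e^{sA^\star}\|_{\cL_2}\to0$ as $m\to\infty$. By \eqref{grad} and dominated convergence,
\begin{equation}\label{tail}
|(I-\Pi_m)Dv|+\|(I-\Pi_m)D^2v\|_{\cL_1}\to0
\end{equation}
uniformly on $[t_0,\theta]\times H$, at a rate independent of $n$ and of the higher derivatives of the data.

\smallskip
\emph{Step 3. General data.} Mollify $I+\Pi_n(a(t,\Pi_nx)-I)\Pi_n$, $\Pi_nb(\Pi_nx)$ and $\phi(\Pi_nx)$ on $\Pi_nH$. This preserves the ellipticity and Lipschitz bounds. The square roots of the resulting operators $a_n$ converge strongly to $a^{1/2}$, so $\|e^{sA}(a_n^{1/2}-a^{1/2})\|_{\cL_2}\to0$ pointwise. By Gronwall's lemma, $v_n\to v$ pointwise.

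The uniform $C^{2+\vartheta}$ bounds make first and second directional derivatives uniform limits of difference quotients. So these derivatives converge, their limits are continuous in $(t,x)$, and all the bounds, including \eqref{tail}, pass to $v$. By \eqref{tail} and the symmetry of $D^2v$, the maps $Dv$ and $D^2v$ are continuous in $H$ and $\cL_1$. Lemma \ref{ito} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The law of the solution of \eqref{spde} depends only on $\sigma\sigma^\star$, since $\int(\sigma\sigma^\star)^{-1/2}\sigma\,dW$ is a cylindrical Wiener process. So Lemma \ref{sch} applies on short intervals $[t_0,t_0+\theta]$, $t_0>0$, with
\[a(s,x)=\sigma\sigma^\star(x,u_\e(t_0+s,x)),\qquad\phi=u_\e(t_0),\qquad L\le C\big(1+\sup_s[u_\e(t_0+s)]_1\big).\]
Thus $u_\e$ is classical, and uniqueness follows from Theorem \ref{t1}. If $\eta\ge2\beta$, then \eqref{est} gives $\sqrt\e L(t\wedge1)^{1/2-\beta}\le C$ on $[t-(t\wedge1)/2,t]$. We may then take for $\theta$ a fixed fraction of $t\wedge1$, and \eqref{est2} follows.
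\end{proof}

\section{Blow-up and loss of regularity}

In this section we prove Theorem \ref{t3}. By a dilation of $x$ we may take $\e=2$. Let $x_k$ be the coordinates in the eigenbasis of $A$. We first construct solutions, in finitely many variables, of the non-autonomous equation
\begin{equation}\label{na}
\partial_tw=\cA_ww+E(t,x),\qquad\cA_r=\sum_k\big(a_k(t,r)\partial_k^2-k^2x_k\partial_k\big),
\end{equation}
where $E$ is small in $C^1$. The source and the time dependence are removed in Subsection \ref{last}.

\subsection{Fronts in radial variables}
Take disjoint blocks of indices $B_i$, $i\le m\le3$, of sizes $d_i$. Take parameters $0<\omega\le h\ll1$ and a rate $\alpha(t)>0$, and introduce the times $\tau$ and $\theta$ by $d\tau=2\alpha\,dt$ and $\theta=\omega^2\tau$. Let $f_i(\theta)$ and $\lambda_i(\theta)$ be smooth functions, which we call controls. Put
\[\Lambda_i=1+\omega^2\lambda_i,\qquad\nu_i=\frac2{h\omega^2d_i}.\]
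For $k\in B_i$ define $\mu_k(t)>0$, $a_k$ and $\zeta_i$ by
\begin{equation}\label{coef}
\frac{d\mu_k}{dt}=(\alpha\Lambda_i-k^2)\mu_k,\qquad a_k=\frac{\alpha\Lambda_i}{\mu_k^2}(1+\omega f_ir),\qquad1+\omega\zeta_i=\frac1{d_i}\sum_{k\in B_i}\mu_k^2x_k^2.
\end{equation}
Here $r$ is smoothly truncated outside $[-2,2]$. For the other indices $a_k=1$. On functions of $(\tau,\zeta)$, and for $|r|\le2$, the chain rule gives $\partial_t-\cA_r=2\alpha(\partial_\tau-\cM_r)$, where
\[\cM_r=\sum_i\Lambda_i\Big[(f_ir-\zeta_i)\partial_i+h\nu_i(1+\omega f_ir)(1+\omega\zeta_i)\partial_i^2\Big],\qquad\partial_i=\partial_{\zeta_i}.\]

Let $\one=(1,\dots,1)$, and let $\mathcal P$ be the space of polynomials in $\zeta$ that are invariant under translations along $\one$. For $p$ with $p\cdot\one=1$ put
\[F=f\cdot p,\qquad\bar\nu=\sum_i\nu_ip_i^2,\qquad\bar f=\frac1{\bar\nu}\sum_i\nu_ip_i^2f_i,\qquad U_0(z)=\tanh\frac{Fz}{2\bar\nu}.\]
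We work in the region $F>0$. We seek a solution of $\partial_\tau w=\cM_ww$ in the form of a front with a slowly moving normal $p$:
\begin{equation}\label{ans}
w=U(z,\zeta),\qquad z=\frac{p\cdot\zeta+\Phi(\zeta)}h,\qquad\frac{dp}{d\tau}=G.
\end{equation}
The unknowns $U,\Phi,G$ also depend on $(\theta,p)$. After multiplication by $h$, the equation becomes
\begin{equation}\label{form}
(G\cdot\zeta+\mathcal D\Phi)U_z+h\mathcal DU=\sum_i\Lambda_i\Big[(f_iU-\hat\zeta_i)D_iU+\nu_i(1+\omega f_iU)(1+\omega\hat\zeta_i)D_i^2U\Big],
\end{equation}
where
\[\mathcal D=G\cdot\partial_p+\omega^2\partial_\theta,\qquad D_i=(p_i+\partial_i\Phi)\partial_z+h\partial_i,\qquad\hat\zeta_i=\zeta_i-p\cdot\zeta-\Phi+hz.\]
In \eqref{form} we treat $z$ and $\zeta$ as independent variables. Let $\mathcal S$ be the Schwartz space in $z$.

\begin{Lemma}\label{formal}
Equation \eqref{form} has a unique solution in formal power series
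\[(U,\Phi,G)=(U_0,0,0)+\sum_{j+k\ge1}h^j\omega^k(U_{jk},\Phi_{jk},G_{jk})\]
such that $U_{jk}\in\mathcal S\otimes\mathcal P$ vanishes at $z=0$, $\Phi_{jk}\in\mathcal P$ has no linear term, and $G_{jk}\cdot\one=0$. Each coefficient is a smooth function of $p$, $\nu$ and finitely many derivatives of the controls. Moreover:
\begin{enumerate}
\item[1.] If $p_i=0$, the $i$-th component of $G$ vanishes, and the solution is the one obtained by omitting the block $B_i$.
\item[2.] $G$ is divisible by $\omega^2$, and
\begin{equation}\label{law}
(G_{02})_i=p_i(\lambda\cdot p-\lambda_i)-\frac F{3\bar\nu}\,\nu_ip_i^2(f_i-\bar f).
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
At order zero, \eqref{form} reads $\bar\nu U_0''+FU_0U_0'=0$, which is true. At order $h^j\omega^k$, the unknown $(\psi,\varphi,\mathsf g)=(U_{jk},\Phi_{jk},G_{jk})$ must satisfy
\[\bar\nu\psi''+F(U_0\psi)'+(\varphi-\zeta\cdot\nabla\varphi-\mathsf g\cdot\zeta)U_0'+(f\cdot\nabla\varphi)U_0U_0'+2\sum_i\nu_ip_i\partial_i\varphi\,U_0''=\mathsf R.\]
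Here $\mathsf R$ is determined by the terms of lower total degree. It lies in $\mathcal S\otimes\mathcal P$, because every term of \eqref{form} contains a derivative of $U$. Integration in $z$ gives
\[2(\varphi-\zeta\cdot\nabla\varphi-\mathsf g\cdot\zeta)=\int\mathsf R\,dz.\]
The operator $1-\zeta\cdot\nabla$ multiplies homogeneous polynomials of degree $n$ by $1-n$. So this identity determines $\varphi$ and $\mathsf g$ uniquely. The equation then integrates to $\bar\nu\psi'+FU_0\psi=\mathsf R_1\in\mathcal S\otimes\mathcal P$. Its only solution vanishing at $z=0$ is $\psi=U_0'\int_0^z\mathsf R_1/(\bar\nu U_0')$, which belongs to $\mathcal S\otimes\mathcal P$. This proves existence, uniqueness and smoothness.

Property 1 follows by the same induction. Indeed, on $\{p_i=0\}$ the operator $D_i$ annihilates the terms already found, and $G\cdot\partial_p$ is tangent to this face.

For $\omega=0$, induction shows that $\mathsf R$ does not depend on $\zeta$, so $G_{j0}=0$. The equation is invariant under $(w,\zeta,\omega)\mapsto(-w,-\zeta,-\omega)$. By uniqueness $G$ is even in $\omega$, hence divisible by $\omega^2$.

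To find $G_{02}$, set $h=0$ and $\hat p=p+\nabla\Phi$. Then \eqref{form} becomes $(\mathsf v-\hat FU)U_z=\mathsf n(1+\mathsf sU)U_{zz}$, where
\[\mathsf v=G\cdot\zeta+\mathcal D\Phi+\sum_i\Lambda_i\hat\zeta_i\hat p_i,\qquad\hat F=\sum_i\Lambda_if_i\hat p_i,\]
\[\mathsf n=\sum_i\Lambda_i\nu_i(1+\omega\hat\zeta_i)\hat p_i^2,\qquad\mathsf s=\frac\omega{\mathsf n}\sum_i\Lambda_i\nu_if_i(1+\omega\hat\zeta_i)\hat p_i^2.\]
Divide by $1+\mathsf sU$ and integrate in $z$. This gives $\int_{-1}^1(\mathsf v-\hat Fr)(1+\mathsf sr)^{-1}dr=0$, that is,
\[\mathsf v=-\hat F\mathsf s/3+O(\omega^3).\]
Note that $\sum_i\hat\zeta_i\hat p_i=\zeta\cdot\nabla\Phi-\Phi$. The terms of order $\omega$ then show that $\Phi_{01}=F\bar f/3$, which does not depend on $\zeta$. So $\hat p=p+O(\omega^2)$, while $\mathcal D\Phi=O(\omega^3)$. The terms of order $\omega^2$ which are linear in $\zeta$ give
\[G_{02}\cdot\zeta+\sum_i\lambda_ip_i(\zeta_i-p\cdot\zeta)=-\frac F{3\bar\nu}\sum_i\nu_ip_i^2(f_i-\bar f)\zeta_i,\]
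and this is \eqref{law}.
\end{proof}

Fix $J\ge2$ and truncate the three series after total degree $J$. Call $G^J$ the truncation of $G$. A smooth path $p$ in the simplex $\{p_i\ge0,\ p\cdot\one=1\}$ is \emph{admissible} if $dp/d\tau=G^J+O(h^{J+1})$. Formula \eqref{ans} then defines an \emph{approximate front} $\tw$. Suppose that $\nu_i^{\pm1}$, $1/F$, the controls and their derivatives are bounded. Then, uniformly on bounded sets of $\zeta$,
\begin{equation}\label{app}
\begin{gathered}
\tw=U_0(z)+O(h),\qquad h\,\partial_i\tw=p_iU_0'(z)+O(h),\qquad\nabla^j\tw=O(h^{-j}),\\
\nabla^j(\partial_\tau\tw-\cM_{\tw}\tw)=O(h^{J-j}).
\end{gathered}
\end{equation}

\begin{Remark}\label{cov}
The same coefficients \eqref{coef} can be described by different parameters. For $s,s'>0$ one may replace $(h,\omega,\nu,f,\lambda,\zeta,\theta)$ by $(h/s',\omega/s,s^2s'\nu,sf,s^2\lambda,s\zeta,\theta/s^2)$. This transforms the normalized formal solution into a normalized formal solution, and it preserves degrees. By uniqueness, $\tw$ is the same function of $(t,x)$ in the two descriptions.
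\end{Remark}

\subsection{Moving the front to a new block}
The next lemma turns a front that depends on the blocks $B_1,B_2$ into one that depends on $B_2,B_3$.

\begin{Lemma}\label{cell}
Let $m=3$, and let $h$, $|\nu-\one|$ and $|s-1|$ be small. Let $p^0$ be a point of the simplex with $p^0_3=0$ and $|p_1^0-\frac12|\le\frac18$. There are controls and an admissible path on an interval $0\le\theta\le\Theta$, with $\Theta\le C\log(1/h)$, such that
\begin{enumerate}
\item[1.] $p(0)=p^0$, $p_1=0$ on $[\Theta-1,\Theta]$, and $|p_2(\Theta)-\frac12|\le\frac18$;
\item[2.] $(f,\lambda)=(\one,0)$ near $0$, and $(f,\lambda)=(s\one,0)$ near $\Theta$;
\item[3.] $1/F$, $\int_0^\theta\lambda$, the controls and each of their derivatives are bounded by absolute constants.
\end{enumerate}
\end{Lemma}

\begin{proof}
We compare the true system $dp/d\theta=\omega^{-2}G^J$ with the limit system $dp/d\theta=G_{02}|_{\nu=\one}$. By Lemma \ref{formal} the two fields are close in $C^1$, and both are tangent to the faces of the simplex. A \emph{move} is a smooth control on a unit interval, equal to $(\one,0)$ near its ends, with $\int\lambda=0$.

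Prescribe a smooth path $p(\theta)$ in the interior of the simplex, or in the interior of an edge, constant near the ends. Prescribe also $\lambda$, with zero mean and vanishing near the ends. The numbers $y_i=dp_i/d\theta-p_i(\lambda\cdot p-\lambda_i)$ have zero sum. Put
\[f_i=f_*-3\bar\nu y_i/p_i^2\quad\text{if }p_i>0,\qquad f_i=1\quad\text{if }p_i=0,\]
with $f_*$ chosen so that $F=1$. Then $\bar f=f_*$, and by \eqref{law} this move produces the prescribed path in the limit system. We use three kinds of moves.

\smallskip
\emph{Amplification.} Join a point of the open edge $\{p_3=0\}$ to its midpoint by a non-constant path. Choose $\lambda=(\lambda_1,0,0)$ with $\int\lambda_1=0$ and $\int\lambda_1p_1=1$. By \eqref{law}, the linearized flow multiplies $p_3$ by $\exp(1)$. By continuity and compactness, there are $\varrho\in(0,1/100)$ and finitely many moves with the following property, for the true system. From any point with $p_3\le\varrho$ and $|p_1-\frac12|\le\frac16$, one of them multiplies $p_3$ by a factor in $[2,3]$, ends with $|p_1-\frac12|\le\frac1{10}$, and keeps $F\ge\frac12$.

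\smallskip
\emph{Damping.} Argue in the same way on the edge $\{p_1=0\}$, with $\lambda=(0,\lambda_2,0)$ and $\int\lambda_2p_2=-1$. After decreasing $\varrho$ we obtain finitely many moves which, from $\{p_1\le\varrho,\ |p_2-\frac12|\le\frac16\}$, multiply $p_1$ by a factor in $[\frac13,\frac12]$ and end with $|p_2-\frac12|\le\frac1{10}$.

\smallskip
\emph{Transfer.} The set $\{\varrho\le p_3\le3\varrho,\ |p_1-\frac12|\le\frac16\}$ is a compact subset of the open simplex. So finitely many moves suffice to bring each of its points into $\{0<p_1<\varrho,\ |p_2-\frac12|<\frac1{10}\}$.

\smallskip
We now build the path. When $f$ is a multiple of $\one$ and $\lambda=0$, we have $G_{02}=0$, and $p$ moves by $O(h)$ in a unit of time. On the first unit interval use the control $(\one,0)$, and pass from the trajectory starting at $p^0$ to the one starting at $p^0+h^{J+1}(0,-1,1)$ by a smooth convex combination. This is admissible. Next amplify until $p_3\ge\varrho$, transfer, and damp until $p_1\le h^{J+1}$. This takes $O(\log(1/h))$ moves. Then pass to a trajectory in $\{p_1=0\}$, again by a convex combination. On a last unit interval change $f$ from $\one$ to $s\one$, through multiples of $\one$.
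\end{proof}

\subsection{From approximate to exact solutions}
The fronts are unstable, and we know them only for bounded $\zeta$. We keep a true solution close to them by a penalization, and then show that the penalization is so small that it can be regarded as a source. Below $N$ is a large parameter, and $P$ stands for various quantities bounded by a fixed power of $N$.

\begin{Lemma}\label{pin}
Consider variables $x_k$ with $k\le2N$, and an interval $[t_0,t_1]\subset[0,1]$. Let the $a_k\in C_b^\infty$ be affine in $r\in[-2,2]$, with $a_0\le a_k\le1/a_0$ and $|\partial_ra_k|\le1$, for a fixed $a_0>0$. Let $\tw$, $\Psi>0$ and $V(t)\in[0,P]$ be smooth, and let $0<\varsigma\le\exp(-N^c)$ for a fixed $c>0$. Put $\mathcal R=\partial_t\tw-\cA_{\tw}\tw$. Suppose that on $\{\Psi\le5\}$:
\begin{enumerate}
\item[(i)] $|x|\le2$, $|\tw|\le\frac32$ and $|\sum_k\partial_ra_k\,\partial_k^2\tw|\le V$;
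\item[(ii)] the space derivatives of $\tw$ up to order three, and the first and second derivatives of $\log\Psi$, are bounded by $P$;
\item[(iii)] $|\mathcal R|(1+|D\log\Psi|)+|D\mathcal R|\le N^{-2}$;
\item[(iv)] $(\partial_t-\cA_r-V)\Psi\ge-2V\Psi\,1_{\{\Psi\le\varsigma\}}$ for $|r|\le2$.
\end{enumerate}
Let $w_0\in C_b^\infty$ satisfy $|w_0|\le(3+t_0)/2$, and $|w_0-\tw(t_0)|\le\Psi(t_0)$ where $\Psi(t_0)\le4$. If $N$ is large, there is a smooth compactly supported $E$, with $|E|+|DE|\le1/N$, for which \eqref{na} has a smooth solution with $w(t_0)=w_0$, bounded space derivatives, and
\[|w|\le(3+t)/2,\qquad|w-\tw|\le2\Psi\quad\text{on }\{\Psi\le4\}.\]
\end{Lemma}

\begin{proof}
Put $t'=t_0+(4+4\sup V)^{-1}$. Let $\chi_0$ be a fixed cut-off, equal to $1$ on $[0,4]$ and to $0$ on $[5,\infty)$. Let $\chi(t,x)$ be a cut-off equal to $1$ on $\{\Psi\le\varsigma,\ t\ge t'\}$ and supported in $\{\Psi\le2\varsigma,\ 2t\ge t_0+t'\}$. By (ii) we can arrange $|D\chi|\le P$. Using Subsection \ref{known}(c), solve \eqref{na} with
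\[E=\chi_0(\Psi)\mathcal R-2V\chi\,(w-\tw).\]
The maximum principle gives $|w|\le(3+t)/2\le2$. On $\{\Psi\le4\}$, the difference $e=w-\tw$ satisfies
\[\mathcal He=\mathsf qe,\qquad\mathcal H=\partial_t-\cA_w,\qquad\mathsf q=\sum_k\partial_ra_k\,\partial_k^2\tw-2V\chi.\]
By (i) and (iv), $\exp(2\int_{t_0}^{t\wedge t'}V)\Psi$ is a supersolution of this linear equation. It dominates $|e|$ at $t=t_0$ and on $\{\Psi=4\}$. Hence $|e|\le2\Psi$.

It remains to bound $De$ on the support of $\chi$. We use Bernstein's method on $\{\Psi\le3\varsigma\}$, where $|e|\le6\varsigma$. We have
\[\mathcal H\partial_je=-j^2\partial_je+\partial_jw\sum_k\partial_ra_k\,\partial_k^2e+\partial_j(\mathsf qe),\qquad|Dw|\le P+|De|,\qquad|\mathsf q|+|D\mathsf q|\le P.\]
Therefore, with the Euclidean norm on matrices,
\[\mathcal He^2\le-2a_0|De|^2+Pe^2,\qquad\mathcal H|De|^2\le-a_0|D^2e|^2+P\big(e^2+|De|^2+|De|^4\big).\]
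Let $\xi$ be a cut-off equal to $1$ on the support of $\chi$, vanishing at $t=t_0$ and on $\{\Psi=3\varsigma\}$, with first and second derivatives bounded by $P$. The cross term $P\xi|De||D^2e|$ is absorbed by $a_0\xi^2|D^2e|^2$. So, for some $P_1$ of polynomial size,
\[\mathcal H(\xi^2|De|^2)\le P_1\big(e^2+|De|^2+\xi^2|De|^4\big).\]
The function $\mathsf Z=\xi^2|De|^2+P_1e^2/a_0$ thus satisfies $\mathcal H\mathsf Z\le P\varsigma^2$ as long as $\mathsf Z\le1$. On the parabolic boundary $\mathsf Z\le P\varsigma^2$. By the maximum principle $\mathsf Z$ never reaches $1$, and $\mathsf Z\le P\varsigma^2$. Hence $|e|+|De|\le P\varsigma$ on the support of $\chi$. Together with (iii), this gives the bound on $E$.
\end{proof}

We now construct a barrier for an approximate front satisfying \eqref{app}. Put
\begin{equation}\label{bar}
S=\sum_i\frac{\zeta_i^2}{L_i^2},\qquad\Psi_1=4e^{\kk(S-\varpi)},\qquad\kk=\frac{C_0}h,\qquad V=\frac{\alpha\kk}4,\qquad\varsigma=8e^{-3\kk/4}.
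\end{equation}
Here $\varpi(\tau)\in[1,2]$ and $L_i(\tau)\ge L$. We allow $L_i>4L$ only on a time interval where $p_i=0$, so that $\tw$ does not depend on $\zeta_i$. We assume that the $\tau$-derivatives of $\varpi$ and $\log L_i$ are $o(1)$ as $h\to0$.

\begin{Lemma}\label{barrier}
There are constants $C_0$ and $L\ge2$ such that, for small $h$, on $\{\Psi_1\le5\}$ we have $|\sum_k\partial_ra_k\,\partial_k^2\tw|\le V$ and
\[(\partial_t-\cA_r-V)\Psi_1\ge(8S-2)V\Psi_1,\qquad|r|\le2.\]
\end{Lemma}

\begin{proof}
On this set $S\le3$. By \eqref{app},
\[\sum_k\partial_ra_k\,\partial_k^2\tw=2\alpha(\partial_r\cM_r)\tw=\frac{2\alpha}h\big(FU_0'(z)+o(1)\big).\]
This fixes $C_0$, independently of $L$. Since $|\zeta_i|\le2L_i$ and $(1+\omega\zeta_i)/L_i^2\le C/L$, differentiation gives
\[\frac{(\partial_\tau-\cM_r)\Psi_1}{\kk\Psi_1}\ge2S-o(1)-\frac{C(1+C_0)}L\ge S-\frac18\]
for large $L$. Multiplication by $2\alpha\kk=8V$ gives the claim.
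\end{proof}

\subsection{The cascade}\label{cas}
Fix $0<\iota<\frac13(1-2/q)$ and a large integer $N_1$. Define
\[d_n=\lceil N_n^{1/4}\rceil,\qquad N_{n+1}=N_n+d_n,\qquad h_n=d_n^{-\iota},\qquad\omega_n^2=\frac2{h_nd_n}.\]
Then $\omega_n\le h_n$, and $\sup_n\omega_nd_n^{1/q}\to0$ as $N_1\to\infty$.

Stage $n$ occupies an interval $[t_n,t_{n+1}]$, with $t_1=0$. It involves the variables $x_k$ with $N_1\le k<N_{n+3}$, and its three blocks are $[N_j,N_{j+1})$, $j=n,n+1,n+2$. We take $\alpha=N_n^2$ and apply Lemma \ref{cell} with $s=\omega_{n+1}/\omega_n$. We set $\mu_k=k$ when the block of $k$ is first used, and keep $\mu_k$ continuous afterwards. The first stage starts from $p=(\frac12,\frac12,0)$. If a stage ends at $(0,p_2,p_3)$, the next one starts from $(p_2,p_3,0)$. By Lemma \ref{formal} and Remark \ref{cov}, the approximate fronts of consecutive stages agree at their common time.

Dropping the index $n$, we have
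\begin{equation}\label{dur}
t_{n+1}-t_n=\frac\Theta{2\omega^2N^2}\le\frac{C\,h\,d\log N}{N^2}.
\end{equation}
Since $d_n=N_{n+1}-N_n$, it follows that $t_n\uparrow T_*\le C/N_1$. Each block is used in three stages, during which $|\alpha-k^2|\le CdN$. By \eqref{dur} and Lemma \ref{cell},
\[\log\frac{\mu_k}k=\int(\alpha-k^2)\,dt+\frac12\int\lambda_i\,d\theta\]
is bounded by an absolute constant. So the $a_k$ lie between two absolute positive constants, and
\begin{equation}\label{lq}
\|(\partial_ra_k)_k\|_{\ell^q}\le C\omega d^{1/q}.
\end{equation}

To control the variables of the blocks already used, we add a second barrier:
\[\Psi=\Psi_1+\Psi_2,\qquad\Psi_2=4e^{\cc(|x|^2-R(t))},\qquad\cc=\frac N{\sqrt h},\qquad R(t)=R_n-C_1\cc\,(t-t_n),\]
where $R_1=1$ and $R_{n+1}=R(t_{n+1})-2\kk/\cc$. For $|x|\le2$ and a large constant $C_1$,
\[(\partial_t-\cA_r)\Psi_2\ge(C_1\cc^2-C\cc N-C\cc^2)\Psi_2\ge3V\Psi_2.\]
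By \eqref{dur}, the total decrease of $R$ is at most
\[C\sum_n\frac{d_n\sqrt{h_n}\log N_n+h_n^{-1/2}}{N_n}\le C\sum_{k\ge N_1}k^{-1-\iota/8}\log k,\]
which is less than $1/2$ for large $N_1$.

In $\Psi_1$ we take $\varpi=1$ and $L_i=L$ for $\theta\le\Theta-1$. On the last unit interval we increase $\varpi$ to $2$, $L_2$ and $L_3$ to $4L$, and $L_1$ to $N^3$. The $\tau$-derivatives of $\varpi$ and $\log L_i$ are then $O(\omega^2\log N)=o(1)$.

We check the hypotheses of Lemma \ref{pin}. Conditions (i) and (ii) follow from \eqref{app} and Lemma \ref{barrier}. Since
\begin{equation}\label{dz}
|D\zeta_i|^2\le C\alpha h(1+\omega\zeta_i),
\end{equation}
the left side of (iii) is at most $C\alpha^{3/2}h^{J-1}$. So (iii) holds once $J$ is fixed large in terms of $\iota$. Next,
\[(\partial_t-\cA_r-V)\Psi\ge(8S-2)V\Psi_1+2V\Psi_2\ge-2V\Psi.\]
The middle expression can be negative only if $S<1/4$ and $\Psi_2<\Psi_1$, and then $\Psi\le\varsigma$. This proves (iv).

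We construct $w$ by induction, so that
\begin{equation}\label{ind}
|w(t_n)-\tw(t_n)|\le e^{-\kk_n}\quad\text{on}\quad\Omega_n=\{|\zeta_1|\le L,\ |\zeta_2|\le L,\ |x|^2\le R_n\},
\end{equation}
in the variables of stage $n$. Let $w(0)$ be $\tw(0)$ multiplied by a cut-off in $(\zeta_1,\zeta_2)$, equal to $1$ on $[-L,L]^2$. Suppose that \eqref{ind} holds. Then Lemma \ref{pin} applies on $[t_n,t_{n+1}]$, because $\{\Psi(t_n)\le4\}\subset\Omega_n$ and $\Psi(t_n)\ge4e^{-\kk_n}$. On $\Omega_{n+1}$, still in the variables of stage $n$, we have $|\zeta_1|\le CN^2$ and $|\zeta_2|,|\zeta_3|\le\frac32L$. Hence $S\le\frac12$ there at time $t_{n+1}$, and
\[2\Psi\le8e^{-3\kk_n/2}+8e^{-2\kk_n}\le e^{-\kk_{n+1}}.\]
This closes the induction. We have obtained a solution of \eqref{na} on $[0,T_*)$, with $|E|+|DE|\le1/N_1$.

Choose $y_n^\pm$ supported on the first two blocks of stage $n$, with $\zeta_1=\zeta_2=\pm1$ at time $t_n$. By \eqref{app} and \eqref{ind},
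\begin{equation}\label{jump}
|y_n^\pm|\le\frac{C\sqrt{d_n}}{N_n}\to0,\qquad w(t_n,y_n^+)-w(t_n,y_n^-)\ge\frac32.
\end{equation}

\subsection{A collapsing front}\label{col}
Let $0<\eta<2\gamma$, $\iota=(2\gamma-\eta)/3$ and $n\ge2$, and take $N$ large depending on $n$. We use the single block $[N,2N)$, with
\[h=N^{-\iota},\quad\omega^2=\frac2{hN},\quad f=1,\quad\lambda=0,\quad\alpha(t)=\frac1{2(N^{-2}-t)},\quad\mu_k=\sqrt\alpha\,e^{-k^2t},\]
for $0\le t\le T_n=N^{-2}-N^{-2n}$. Then $a_k=e^{2k^2t}(1+\omega r)$ lies between two absolute positive constants.

Take $\Psi=\Psi_1$, with $\varpi=1$ and $L_1=L$. Let $w_n(0)$ be $\tw(0)$ multiplied by a cut-off in $\zeta$, equal to $1$ on $[-L,L]$. As above, Lemma \ref{pin} applies if $J$ is large in terms of $n$ and $\iota$. It gives a solution $w_n$ of \eqref{na} on $[0,T_n]$. For points $y_n^\pm$ with $\zeta=\pm1$ at time $T_n$,
\begin{equation}\label{jump2}
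|y_n^\pm|\le CN^{1/2-n},\qquad w_n(T_n,y_n^+)-w_n(T_n,y_n^-)\ge\frac32.
\end{equation}
Put $\am_n=N^{\iota-2\gamma}$. By \eqref{app} and \eqref{dz}, $[w_n(0)]_1\le CN/\sqrt h$. Since $2\gamma=1/2-1/q$, we obtain
\begin{equation}\label{amp}
\|\am_nw_n(0)\|_\eta\le CN^{-\iota},\qquad\|(\partial_ra_k)_k\|_{\ell^q}\le C\omega N^{1/q}\le C\sqrt h\,\am_n.
\end{equation}
We choose $N=N(n)$ so large that $\sum_n\|\am_nw_n(0)\|_\eta\le1$.

\subsection{Conclusion of the proof of Theorem \ref{t3}}\label{last}
For part 1 let $w_n$ be the restriction of the solution of Subsection \ref{cas} to $[0,T_n]$, where $T_n=t_n$, and let $\am_n=1$. For part 2 use $w_n$, $T_n$ and $\am_n$ from Subsection \ref{col}. In both cases $w_n$ involves finitely many variables, and $x_1,x_2$ are not among them. Its coefficients $a_k$ and its source $E$ are piecewise smooth in time. We may assume $|E|+|DE|\le10^{-4}$.

\smallskip
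\emph{Step 1. Removing the source.} Let $\rho'=-e^{-8t}\rho$ and $\rho(0)=1$. The function $\mathfrak h=\rho(t)\cos(e^{-4t}x_2)$ solves $\partial_t\mathfrak h=\partial_{x_2}^2\mathfrak h-4x_2\partial_{x_2}\mathfrak h$. Define
\[a^n_1=1,\qquad a^n_2=1-\frac{\am_nE\,e^{8t}}\rho\cos(e^{-4t}x_2),\qquad a_k^n=a_k\Big(t,\frac{r-\mathfrak h}{\am_n}\Big)\quad(k\ge3),\]
\[b^n_2=-\frac{\am_nE\,e^{4t}}\rho\sin(e^{-4t}x_2),\qquad b_k^n=0\quad(k\ne2).\]
Then $(a_2^n-1)\partial_{x_2}^2\mathfrak h+b_2^n\partial_{x_2}\mathfrak h=\am_nE$. So $u^n=\am_nw_n+\mathfrak h$ solves \eqref{ql}, with $\e=2$ and with the time dependent coefficients $a^n=\mathrm{diag}(a^n_k)$ and $b^n$.

These coefficients are bounded and Lipschitz in $x$, and $a^n$ is uniformly elliptic, all with absolute constants. By \eqref{lq} and \eqref{amp}, the Lipschitz constant of $r\mapsto a^n$ in $\cL_q$ is as small as we wish, uniformly in $n$.

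\smallskip
\emph{Step 2. Removing the time dependence.} Far from the origin, the first coordinate serves as a clock. Extend $(a^n,b^n)$ by $(I,0)$ outside $[0,T_n]$, and mollify in time at the scale $M_n^{-1/2}$. Here the $M_n$ are large and $M_{n+1}\ge100M_n$. Call the result $(\bar a^n,\bar b^n)$, and put
\[(a,b)(x,r)=(\bar a^n,\bar b^n)\big(\log(x_1/M_n),x,r\big)\qquad\text{if }M_n/2\le x_1\le3M_n,\]
and $(a,b)=(I,0)$ elsewhere. The derivative in $x_1$ is $O(M_n^{-1/2})$, and the bounds of Step 1 are preserved. By Remark \ref{rem}, $b$ and $\sigma=a^{1/2}$ have the properties stated in the theorem.

For part 1 take $g=\cos x_2+w(0,x)$. For part 2 take
\[g=\cos x_2+\sum_n\chi(x_1/M_n)\,\am_nw_n(0,x),\]
where the cut-off $\chi$ equals $1$ near $1$ and is supported in $[\frac12,2]$.

Let $(X,Y)$ be any solution of \eqref{fb} with $t=T_n$ and $x_1=M_ne^{T_n}$. The process $X_1(s)-M_ne^{T_n-s}$ is an Ornstein--Uhlenbeck process whose law does not depend on $M_n$. So $\log(X_1(s)/M_n)\to T_n-s$ uniformly, in probability, as $M_n\to\infty$. Put $\Delta(s)=Y(s)-u^n(T_n-s,X(s))$. The first two space derivatives of $u^n$ are bounded, and the finite dimensional It\^o formula gives
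\[\E|\Delta(s)|\le C_n\int_s^{T_n}\E|\Delta(r)|\,dr+o(1)\qquad\text{as }M_n\to\infty.\]
Here $C_n$ does not depend on the numbers $M_j$. The term $o(1)$ comes from the error of the clock and from the mollification. It is uniform with respect to the solution, the other coordinates of $x$, and the $M_j$ with $j\ne n$. By Gronwall's lemma we can fix $M_n$ so that $|\Delta(0)|\le\am_n/4$ for all such solutions.

\smallskip
\emph{Conclusion.} Let $x_n^\pm$ be $y_n^\pm$ with the first coordinate replaced by $M_ne^{T_n}$. By \eqref{jump} or \eqref{jump2}, solutions of \eqref{fb} with data $(T_n,x_n^\pm)$ satisfy
\[Y^+(0)-Y^-(0)\ge\am_n.\]
A classical solution $u$ is probabilistic, and a probabilistic solution provides solutions of \eqref{fb} with $Y^\pm(0)=u(T_n,x_n^\pm)$. In part 1 this contradicts the uniform Lipschitz bound on $[t_2,T]$, provided $N_1$ is so large that $T_*<T$. In part 2 we have $T_n\to0$ and
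\[[u(T_n)]_{\eta'}\ge c\,N^{\eta'(n-1/2)-1/2}\to\infty.\]
The proof is complete.\qed

\section{The large deviation principle}

We prove Theorem \ref{t4} by the weak convergence method \cite{BD,BDM}, which is also used in \cite{CGT}. Non-degeneracy takes the place of uniqueness for \eqref{sk}. Put
\[\Sigma_\e(s,y)=\sigma(y,u_\e(t-s,y)),\qquad\Sigma_0(s,y)=\sigma(y,g(Z^y(t-s))).\]
As in \eqref{B2}, the boundedness of $\sigma$ gives
\begin{equation}\label{lim}
\sup_{s\le t,\ y\in H}|u_\e(s,y)-g(Z^y(s))|\le c_t\,\e^{\eta/2}[g]_\eta.
\end{equation}

\begin{Lemma}\label{cpt}
Let $0\le\e_n\to0$, let $\varphi_n\to\varphi$ weakly in $L^2(0,t;H)$, and let $\xi_n\to0$ in $C([0,t];H)$. Suppose that
\[X_n(s)=e^{sA}x+\int_0^se^{(s-r)A}\big[b(X_n(r))+\Sigma_{\e_n}(r,X_n(r))\varphi_n(r)\big]dr+\xi_n(s).\]
Then a subsequence of $X_n$ converges uniformly to a solution of \eqref{sk} with control $\varphi$.
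\end{Lemma}

\begin{proof}
By Gronwall's lemma the $X_n$ are bounded. By Subsection \ref{known}(b) a subsequence converges uniformly to some $X$. Hypothesis \ref{H2}, \eqref{lim} and the Cauchy--Schwarz inequality allow us to replace $\Sigma_{\e_n}(r,X_n)$ by $\Sigma_0(r,X)$, with an error that tends to zero. We then pass to the weak limit.
\end{proof}

Taking $\e_n=0$ and $\xi_n=0$, we see that the level sets of $I_{t,x}$ are compact. It remains to prove the Laplace principle. Let $\mathsf F$ be bounded and continuous on $C([0,t];H)$. By \cite{BD},
\begin{equation}\label{var}
-\e\log\E\,e^{-\mathsf F(X_\e^{t,x})/\e}=\inf_\varphi\E\Big[\frac12\int_0^t|\varphi|^2ds+\mathsf F(X^\varphi_\e)\Big].
\end{equation}
The infimum is over predictable $\varphi$ whose $L^2(0,t;H)$ norm is a bounded random variable, and $X_\e^\varphi$ solves \eqref{spde} with $v=u_\e$ and the additional drift $\Sigma_\e(s,X)\varphi(s)$. This equation is well posed by Girsanov's theorem.

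Let $\varphi_\e$ be almost optimal in \eqref{var}. Since $\sigma$ is bounded, every sequence $\e\to0$ has a subsequence along which the stochastic term in the equation for $X_\e^{\varphi_\e}$ tends to zero uniformly, almost surely. Apply Lemma \ref{cpt} pathwise, along further subsequences on which $\varphi_\e$ converges weakly. It shows that the lower limit of the bracket in \eqref{var} is almost surely at least $\inf(I_{t,x}+\mathsf F)$. By Fatou's lemma the same holds for its expectation.

Conversely, let $(X,\varphi)$ satisfy \eqref{sk}, and put $\psi(s)=\Sigma_0(s,X(s))\varphi(s)$. Let $X_\e$ solve \eqref{spde} with $v=u_\e$ and the additional deterministic drift $\psi$. By Gronwall's lemma $X_\e\to X$ uniformly, in probability. Moreover $X_\e=X_\e^{\varphi_\e}$ for
\[\varphi_\e=\varphi+\Sigma_\e^\star(\Sigma_\e\Sigma_\e^\star)^{-1}(\psi-\Sigma_\e\varphi),\qquad\Sigma_\e=\Sigma_\e(s,X_\e(s)).\]
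We have $|\varphi_\e|\le c|\varphi|$. By \eqref{lim} and the strong continuity of $\sigma$, $\varphi_\e\to\varphi$ in $L^2(\Omega\times(0,t);H)$. So the upper limit of \eqref{var} is at most $\frac12\int_0^t|\varphi|^2ds+\mathsf F(X)$. Taking the infimum over $(X,\varphi)$ completes the proof of Theorem \ref{t4}.\qed

\end{document}
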